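\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\sshf}[1]{\mathscr{O}_{#1}}
\newcommand{\shf}[1]{\mathscr{#1}}
\newcommand{\prj}[1]{\mathbb{P}^{#1}}
\newcommand{\iso}{\simeq}
\newcommand{\ses}[3]{0\rightarrow#1\rightarrow#2\rightarrow#3\rightarrow{0}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ram}{Ram}

\numberwithin{equation}{section}

\begin{document}
\title[Syzygy bundles of adjoint divisors]{On the syzygy bundles of adjoint divisors on coverings of a rational surface}
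\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14C20, 13D02, 14E20; Secondary 14F17, 14J26}
\keywords{Mukai's conjecture, adjoint divisor, syzygy bundle, branched covering, rational surface}

\begin{abstract}
The standard way to prove Property $N_p$ for an adjoint divisor $L=K_X+kA$ is to show that $H^1(M_L^{\otimes j}\otimes L)=0$ for $j\le p+1$, where $M_L$ is the syzygy bundle. We prove that no bound on $k$ forces this vanishing. For every $k\ge 5$ it fails, with $j=5$, on a smooth rational surface on which $A$ is ample and base point free. An analogous result holds for $cK_X+kA$ with any $c\ge 1$. Consequently the vanishing through which the theorem of Bangere and Lacini was obtained is false in general. By other methods we prove Mukai's bound for divisors pulled back to simply branched coverings of surfaces of minimal degree, and normal generation for a wider class of coverings.
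\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be a base point free line bundle on a complex projective variety $X$. Its \textit{syzygy bundle} $M_L$ is defined by the exact sequence
\begin{equation*}
  \ses{M_L}{H^0(X,L)\otimes\sshf{X}}{L}.
\end{equation*}
One says that $L$ has \textit{Property $N_p$} if, for $0\le i\le p$, the $i$-th module in the minimal free resolution of $\bigoplus_q H^0(L^{\otimes q})$ over $\Sym H^0(L)$ is generated in degrees at most $i+1$. Thus $N_0$ is normal generation.

Green \cite{Green84} proved that a line bundle of degree at least $2g+1+p$ on a smooth curve of genus $g$ has Property $N_p$. Together with Reider's theorem this suggested the following statement.

\begin{conjecture}[{Mukai, cf.~\cite[\S4]{EL93}}]\label{Conj}
If $A$ is an ample divisor on a smooth projective surface $X$, then $K_X+kA$ has Property $N_p$ for $k\ge p+4$.
\end{conjecture}

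It holds on anticanonical rational surfaces \cite{GP01}, and Song \cite{Song16} proved the case $p=0$ for pulled back divisors on nonruled cyclic coverings of a rational surface $S$ with $\dim|-K_S|\ge 1$. Recently Caucci and Park \cite{CP26} found a surface on which $K_X+5A$ is not normally generated. What remains is to decide whether some bound $k\ge k(p)$ works on all surfaces.

The known general theorems are proved by replacing exterior powers with tensor powers. Property $N_p$ is governed by the groups $H^1(\wedge^jM_L\otimes L^{\otimes q})$ with $j\le p+1$, and what one actually establishes is
\begin{equation}\label{tensor}
  H^1(X, M_L^{\otimes j}\otimes L)=0,
\end{equation}
along with its variants for $q>1$. Equivalently, one proves a vanishing theorem for a union of diagonals in $X^{j+1}$, see Lemma \ref{diagonals}. This is the route of Green \cite{Green84II} and Inamdar \cite{Inamdar97}, of Ein and Lazarsfeld \cite{EL93} for very ample $A$, of Pareschi \cite{Pareschi00} for abelian varieties, and of Bangere and Lacini \cite{BL25} for base point free $A$.

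We show that this route cannot give a bound $k(p)$, even for base point free divisors on rational surfaces.

\begin{corollary}\label{cor}
For every $k\ge 5$ there is a smooth rational surface $X$ with a triple covering $\pi\colon X\rightarrow \prj{1}\times\prj{1}$ such that, for $A=\pi^*\sshf{}(1,1)$ and $L=K_X+kA$,
\begin{equation*}
  H^1(X, M_L^{\otimes 5}\otimes L)\neq 0,
\end{equation*}
although $L$ has Property $N_{k-3}$.
\end{corollary}

The nonvanishing is a special case of our main theorem. Here $\mathbb{S}_\lambda$ is the Schur functor of a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, with $\mathbb{S}_{(j)}=\Sym^j$. It is a direct summand of the $|\lambda|$-th tensor power.

\begin{theorem}\label{main result}
In each of the following cases there is a smooth projective surface $X$ with a finite morphism $\pi\colon X\rightarrow\prj{1}\times\prj{1}$ such that $A=\pi^*\sshf{}(1,1)$ has the stated property.
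\begin{enumerate}
  \item Given $c\ge 1$ and $k>4c^2$, the degree of $\pi$ is $2c+1$, and $L=cK_X+kA$ satisfies
  \begin{equation*}
     H^1(X,\mathbb{S}_\lambda M_L\otimes L)\neq 0
  \end{equation*}
  for every partition $\lambda$ with $\lambda_1>4c^2$ and $|\lambda|\le k$.
  \item Given $k\ge 12$, the degree of $\pi$ is $5$, and $L=K_X+kA$ satisfies
  \begin{equation*}
     H^1(X,\Sym^3(\wedge^4M_L)\otimes L)\neq 0.
  \end{equation*}
\end{enumerate}
In both cases $X$ can be chosen rational, or with $K_X$ ample, and these groups can be made of arbitrarily large dimension.
\end{theorem}

Bangere and Lacini \cite[Thm.~1.2]{BL25} state that $K_X+kA$ has Property $N_p$ whenever $A$ is ample and base point free and $k\ge \dim X+1+p$. In the arXiv version of their paper (\S3.2 and \S5) this is deduced from the vanishing for diagonals, hence from (\ref{tensor}), for $j\le p+1$. By Corollary \ref{cor} that vanishing is false for $\dim X=2$, $p=4$ and every $k\ge 7$, so the argument cannot be complete as written. We know no counterexample to their statement. We do not use it, and we prove two cases of it for surfaces, allowing in addition a nef twist.

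A finite covering of degree $d$ is \textit{simply branched} if the fibre over a general point of each component of the branch curve has $d-1$ points.

\begin{theorem}\label{simple}
Let $H$ be a very ample divisor on a smooth surface $S$ with $H^1(\sshf{S})=H^0(K_S+H)=0$, for instance the hyperplane class of $\prj{2}$ or of a rational normal scroll. Let $\pi\colon X\rightarrow S$ be a simply branched covering with $X$ smooth, and let $N$ be a nef divisor on $X$. Then $K_X+k\pi^*H+N$ has Property $N_p$ for $k\ge p+3$.
\end{theorem}

For normal generation the base and the ramification indices can be arbitrary. Write $\Ram(\phi)$ for the locus where the differential of $\phi$ is not injective.

\begin{theorem}\label{one point}
Let $\phi\colon X\rightarrow\prj{r}$ be a finite morphism from a smooth projective surface and $A=\phi^*\sshf{}(1)$. Suppose that only finitely many pairs of distinct points of $\Ram(\phi)$ have the same image. Then $K_X+3A+N$ is normally generated for every nef divisor $N$.
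\end{theorem}

This applies to the pull-back of a very ample divisor to a smooth totally ramified cyclic covering, or to a smooth covering of degree at most $3$, of any smooth surface.

We should be clear about what is not proved. We do not decide whether a bound $k(p)$ exists, and we do not recover the statement of \cite{BL25} for all surfaces.

The idea behind Theorem \ref{main result} is to use a nonreduced fibre $m\sigma+C$ of a pencil, whose components are rational curves of $A$-degree one meeting in many points. Sections of $L$ on $C$ have to match those on $\sigma$, where $L$ has much smaller degree. This gives $M_L|_C$ a summand whose degree is as negative as we please while $k$ stays fixed. An exterior power uses this summand once, and a symmetric power uses it repeatedly. For Theorem \ref{simple} we identify exterior powers of a relative syzygy bundle with summands of canonical sheaves of normal surfaces. This adapts an idea of Castryck, Vermeulen and Zhao \cite{CVZ23}, who described the syzygy bundles of Casnati and Ekedahl \cite{CE96} for coverings of curves by means of the Galois closure. The proof of Theorem \ref{one point} starts from the multiplier ideals considered in \cite[\S4]{BL25} and controls the difference between them and the ideal of the diagonal.

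\section*{Conventions and notation}
The ground field is $\mathbb{C}$, and surfaces are projective. We use the same symbol for a divisor and its line bundle. For a finite morphism $\pi\colon X\rightarrow S$ of smooth surfaces and a line bundle $L$ on $X$, we write $M_{\pi,L}$ for the kernel of the surjection $\pi^*\pi_*L\rightarrow L$. It is locally free of rank $\deg\pi-1$. Multiplier ideals are denoted by $\shf{J}(\cdot)$, as in \cite[Ch.~9]{Lazarsfeld04}, and $\epsilon$ is always a sufficiently small positive rational number.

\section{Preliminaries}

\subsection{Syzygy bundles}
Let $A$ be ample and base point free and $N$ be nef on a smooth surface $X$. By Kodaira vanishing $K_X+3A+N$ is $0$-regular with respect to $A$, so it is base point free \cite[Thm.~1.8.5]{Lazarsfeld04}. If $A=\pi^*H$, with $\pi\colon X\rightarrow S$ finite and $H$ very ample, then $\pi_*(K_X+3A+N)$ is $0$-regular and globally generated for the same reason. In particular this applies to $cK_X+kA$ when $c\ge1$ and $k\ge 3c$.

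\begin{lemma}[{cf.~\cite[\S1]{EL93}}]\label{criterion}
Let $L$ be base point free. If $H^1(\wedge^jM_L\otimes L^{\otimes q})=0$ for $1\le j\le p+1$ and all $q\ge 1$, then $L$ has Property $N_p$.
\end{lemma}

The next lemma is well known. It is needed only to compare our results with \cite{BL25}.

\begin{lemma}\label{diagonals}
Let $L$ be base point free with $H^i(L)=0$ for $i>0$, and let $\shf{I}_{0l}$ be the ideal of $\{x_0=x_l\}$ in $X^{j+1}$. Then
\begin{equation*}
  H^1(X^{j+1},\shf{I}_{01}\otimes\cdots\otimes\shf{I}_{0j}\otimes L^{\boxtimes (j+1)})\iso H^1(X,M_L^{\otimes j}\otimes L).
\end{equation*}
\end{lemma}
\begin{proof}
The sheaf $\shf{I}_\Delta\otimes pr_2^*L$ on $X\times X$ is flat over the first factor, and its total direct image there is $M_L$. Apply the K\"unneth formula over the $0$-th factor of $X^{j+1}$.
\end{proof}

\begin{lemma}\label{curve}
Let $L$ be a line bundle on a smooth connected curve of genus $g\ge 1$, and let $j\ge 1$. If $\deg L>2g-2+2j$, then $H^1(M_L^{\otimes i}\otimes L)=0$ for $0\le i\le j$.
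\end{lemma}
\begin{proof}
Put $d=\deg L>2g$. By \cite[Thm.~1.2]{Butler94}, $M_L$ is semistable, and its slope is $-d/(d-g)\ge-2$. Hence $M_L^{\otimes i}\otimes L$ is semistable of slope greater than $2g-2$.
\end{proof}

\subsection{Vanishing theorems}
We use two extensions of Kodaira vanishing.

\begin{theorem}[{\cite[Thm.~2]{Mumford67}}]\label{Mumford}
If $Q$ is an ample line bundle on a normal projective surface $Y$, then $H^1(Y,Q^{-1})=0$. Hence $H^i(Y,\omega_Y\otimes Q)=0$ for $i>0$.
\end{theorem}

\begin{theorem}[{Ambro, Fujino; \cite[Thm.~6.3]{Fujino11}}]\label{Fujino}
Let $\mu\colon Z\rightarrow W$ be a morphism of projective varieties with $Z$ smooth. Let $B$ be a $\mathbb{Q}$-divisor on $Z$ with simple normal crossing support and coefficients in $[0,1]$. If $D$ is a Cartier divisor with $D\sim_{\mathbb{Q}}K_Z+B+\mu^*Q$ and $Q$ is ample, then $H^i(W,\mu_*\sshf{Z}(D))=0$ for $i>0$.
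\end{theorem}

\subsection{Jumps of multiplier ideals}

\begin{lemma}\label{jump}
Let $R$ be an effective divisor on a smooth surface $X$, let $\rho>0$ be rational, and let $E$ be a component of $R$ whose coefficient in $\rho R$ is an integer. Let $\nu\colon\tilde{E}\rightarrow X$ be the normalization of $E$, of genus $g$. Then there are a line bundle $\shf{L}$ on $\tilde{E}$ with
\begin{equation*}
  \deg\shf{L}\ge 2g-2-\rho\, R\cdot E
\end{equation*}
and a map $\nu_*\shf{L}\rightarrow \omega_X\otimes\shf{J}((\rho-\epsilon)R)/\shf{J}(\rho R)$ which is surjective at the generic point of $E$.
\end{lemma}
\begin{proof}
Let $\beta\colon X'\rightarrow X$ be a log resolution of $R$. Identify $\tilde E$ with the strict transform of $E$, and put $D=\lfloor\rho\beta^*R\rfloor$ and $\shf{L}=\omega_{\tilde E}(-D)$. The fractional part of $\rho\beta^*R$ does not contain $\tilde E$, so $D\cdot\tilde E\le\rho R\cdot E$. This gives the degree bound. By local vanishing \cite[Thm.~9.4.1]{Lazarsfeld04}, $R^1\beta_*\omega_{X'}(-D)=0$, and therefore
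\begin{equation*}
  \nu_*\shf{L}\iso\beta_*\omega_{X'}(\tilde E-D)/\beta_*\omega_{X'}(-D).
\end{equation*}
We have $\lfloor(\rho-\epsilon)\beta^*R\rfloor\le D-\tilde E$, with equality along $\tilde E$, which gives the map.
\end{proof}

\section{Construction of the coverings, properties of their syzygy bundles}

Fix integers $m\ge 2$, $a\ge 3$ and $e\ge 1$. Let $\mathbb{F}_a\rightarrow\prj{1}$ be the Hirzebruch surface with negative section $\sigma$ and ruling $f$, and put $h=\sigma+af$. Then $h\cdot\sigma=0$, $h^2=a$ and $K_{\mathbb{F}_a}\sim-2h+(a-2)f$.

Choose a general curve $C\in|h+maf|$. It is a section of the ruling and meets $\sigma$ transversally in $ma$ points, and
\begin{equation*}
  m\sigma+C\sim (m+1)h.
\end{equation*}
Next choose a general $\Gamma\in|(m+1)h|$. It is smooth, connected, disjoint from $\sigma$ and transversal to $C$. The pencil spanned by $\Gamma$ and $m\sigma+C$ has the reduced base scheme $C\cap\Gamma$. Its total space $X_1\subset\mathbb{F}_a\times\prj{1}$ is thus the blow-up of $\mathbb{F}_a$ at distinct points.

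Let $X\subset\mathbb{F}_a\times\prj{1}$ be the pull-back of $X_1\rightarrow\prj{1}$ by a map $\prj{1}\rightarrow\prj{1}$ of degree $e$ whose branch points correspond to smooth members of the pencil. Then $X$ is a smooth connected surface. Denote by $\psi\colon X\rightarrow\prj{1}$ the second projection and by $\pi\colon X\rightarrow\prj{1}\times\prj{1}$ the map given by the ruling and $\psi$. Put $A=\pi^*\sshf{}(1,1)$. We fix one fibre of $\psi$ equal to $m\sigma+C$ and one equal to $\Gamma$, and keep these names for them.

\begin{proposition}\label{covering}
\begin{enumerate}
  \item $\pi$ is finite of degree $m+1$. If $m=2$, it is simply branched.
  \item $X$ is rational if $e=1$, and $K_X$ is ample if $e\ge 3$.
  \item We have
  \begin{gather*}
     A\cdot\sigma=A\cdot C=1,\qquad A\cdot\Gamma=m+1,\\
     K_X\cdot\sigma=a-2,\qquad K_X\cdot C=m^2a-2,\\
     K_X\cdot\Gamma=2g(\Gamma)-2=(m+1)(ma-2).
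  \end{gather*}
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The member $m\sigma+C$ contains no ruling. Neither do the other members, since they are disjoint from $\sigma$. So $\pi$ is finite, of degree $(m+1)h\cdot f=m+1$.

Let $m=2$. We must show that $\pi$ is not totally ramified over a curve $D$. Such a curve either meets the line $\pi(\Gamma)$ or is a line $\prj{1}\times\{y\}$. A general $\Gamma\rightarrow\prj{1}$ has no point of total ramification, as one sees from the equations $z^3+g_2z+g_3=0$ with $g_2$ and $g_3$ coprime. This excludes the first case. In the second case a member of the pencil would be a triple curve, which is impossible because every member is smooth at the base points.

(2) and (3) follow from the adjunction formula, which gives
\begin{equation*}
  K_X\sim \bigl(((m-1)h+(a-2)f)\boxtimes\sshf{}(e-2)\bigr)|_X,
\end{equation*}
and from $h\cdot C=h\cdot\Gamma=(m+1)a$.
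\end{proof}

For the rest of this section let $L=cK_X+kA$ with $c\ge 1$ and $k\ge 3c$.

\begin{proposition}\label{summand}
The bundle $M_L|_C$ on $C\iso\prj{1}$ is a sum of line bundles of nonpositive degrees, and one of them has degree at most
\begin{equation*}
  -(m-c)a+k-2c.
\end{equation*}
\end{proposition}
\begin{proof}
The degrees are nonpositive because $M_L$ is a subbundle of a trivial bundle. The map $\pi$ identifies both $C$ and $\sigma$ with one line $\ell$. On $\ell$ we therefore have two surjections
\begin{equation*}
  u\colon H^0(L)\otimes\sshf{\ell}\rightarrow L|_C,\qquad v\colon H^0(L)\otimes\sshf{\ell}\rightarrow L|_\sigma,
\end{equation*}
and $\ker u=M_L|_C$. Let $Z\subset\ell$ be the image of $C\cap\sigma$, which consists of $ma$ points. At a point of $Z$ both $u$ and $v$ are evaluation at the same point of $X$. Hence $v$ restricts to a map
\begin{equation*}
  M_L|_C\rightarrow L|_\sigma(-Z).
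\end{equation*}
If this map were zero, $v$ would induce a surjection $L|_C\rightarrow L|_\sigma$ of line bundles, which is impossible since $L\cdot C\neq L\cdot\sigma$. So some summand of $M_L|_C$ has degree at most $L\cdot\sigma-ma=c(a-2)+k-ma$.
\end{proof}

\begin{proposition}\label{determinant}
If $c=1$, then $\wedge^mM_L|_C$ has a quotient line bundle of degree
\begin{equation*}
  -\frac{m(m-1)}{2}\,a+m(k-2).
\end{equation*}
\end{proposition}
\begin{proof}
Since $\pi_*L$ is globally generated, $M_L$ surjects onto $M_{\pi,L}$, which has rank $m$. The degree of $\pi_*L$ on $\ell=\pi(C)$ equals its degree on the line $\pi(\Gamma)$, namely
\begin{equation*}
  \chi(\Gamma,L|_\Gamma)-(m+1)=(m+1)\Bigl(\frac{ma}{2}+k-2\Bigr).
\end{equation*}
Subtracting $L\cdot C=m^2a+k-2$ gives the degree of $\det M_{\pi,L}|_C$.
\end{proof}

The following lemma passes from $C$ to $X$.

\begin{lemma}\label{globalize}
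Let $1\le j\le k$ and let $\shf{F}$ be a direct summand of $M_L^{\otimes j}\otimes L$. Then $h^1(X,\shf{F})\ge h^1(C,\shf{F}|_C)$. Moreover $M_L$ has rank at least $k$.
\end{lemma}
\begin{proof}
The divisors $K_X+3A$ and $A-\Gamma$ are nef, so
\begin{equation*}
  L-\Gamma-K_X=(c-1)(K_X+3A)+(A-\Gamma)+(k-3c+2)A
\end{equation*}
is ample. By Kodaira vanishing $H^0(L)\rightarrow H^0(L|_\Gamma)$ is surjective, and so $M_L|_\Gamma$ is the sum of $M_{L|_\Gamma}$ and a trivial bundle. By Proposition \ref{covering}, $\deg L|_\Gamma\ge 2g(\Gamma)-2+3k$. This gives the bound on the rank, and by Lemma \ref{curve} it gives $H^1(\Gamma,\shf{F}|_\Gamma)=0$.

It follows that $R^1\psi_*\shf{F}$ has finite support. As the fibres of $\psi$ are curves, this sheaf surjects onto $R^1\psi_*(\shf{F}|_C)=H^1(C,\shf{F}|_C)$. Finally $H^1(X,\shf{F})$ surjects onto $H^0(R^1\psi_*\shf{F})$ by the Leray spectral sequence.
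\end{proof}

\section{Proof of Theorem \ref{main result}}

We use the surfaces of Section 3, with $e=1$ for rational examples and $e=3$ for examples with $K_X$ ample.

\begin{proof}
(1) Take $m=2c$ and $a>(4c^2+2)k$. Note that $k>4c^2\ge 3c$. Write
\begin{equation*}
  M_L|_C=\bigoplus_i\sshf{\prj{1}}(d_i),\qquad d_1\le d_2\le\cdots\le 0.
\end{equation*}
By Proposition \ref{summand}, $d_1<k-ca<0$. The partition $\lambda$ has at most $k$ rows and $M_L$ has rank at least $k$. So $\mathbb{S}_\lambda M_L|_C$ has a summand of degree $\sum_i\lambda_id_i\le\lambda_1d_1$. Since $L\cdot C<4c^3a+k$ and $\lambda_1\ge 4c^2+1$, the bundle $(\mathbb{S}_\lambda M_L\otimes L)|_C$ has a summand of degree less than
\begin{equation*}
  (4c^2+1)(k-ca)+4c^3a+k=-ca+(4c^2+2)k.
\end{equation*}
Lemma \ref{globalize} now gives
\begin{equation*}
  h^1(X,\mathbb{S}_\lambda M_L\otimes L)\ge ca-(4c^2+2)k.
\end{equation*}
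The right side is positive and tends to infinity with $a$.

(2) Take $m=4$ and $c=1$. By Proposition \ref{determinant}, the restriction of $\Sym^3(\wedge^4M_L)\otimes L$ to $C$ has a quotient line bundle of degree
\begin{equation*}
  3(-6a+4(k-2))+16a+k-2=-2a+13(k-2).
\end{equation*}
The bundle $\Sym^3(\wedge^4M_L)$ is a summand of $M_L^{\otimes 12}$ and $k\ge 12$, so Lemma \ref{globalize} gives
\begin{equation*}
  h^1(X,\Sym^3(\wedge^4M_L)\otimes L)\ge 2a-13(k-2)-1.
\end{equation*}
This also tends to infinity with $a$.
\end{proof}

\section{Proofs of Theorems \ref{simple} and \ref{one point}}

\subsection{Simply branched coverings}
Exterior powers satisfy the following vanishing theorem.

\begin{proposition}\label{exterior}
Let $\pi\colon X\rightarrow S$ be a simply branched covering of smooth surfaces with ramification divisor $R$, and let $L=R+P$ with $P$ nef. Then for every ample $Q$ on $X$ and every $b\ge 0$,
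\begin{equation*}
  H^i(X,\wedge^bM_{\pi,L}\otimes\omega_X\otimes Q)=0\quad\text{for } i>0.
\end{equation*}
\end{proposition}
\begin{proof}
Let $d=\deg\pi$. We may assume $b<d$. Consider the tuples $(x_0,\dots,x_b)$ of distinct points in an unramified fibre of $\pi$, and let $Y$ be the normalization of their closure in $X^{b+1}$. It is a disjoint union of normal surfaces, and the projections $q_0,\dots,q_b\colon Y\rightarrow X$ are finite. The symmetric group $\mathfrak{S}_b$ permutes $x_1,\dots,x_b$ and acts on
\begin{equation*}
  \shf{V}=q_{0*}(\omega_Y\otimes q_0^*\omega_X^{-1}\otimes q_1^*P\otimes\cdots\otimes q_b^*P).
\end{equation*}
By Theorem \ref{Mumford}, $\shf{V}\otimes\omega_X\otimes Q$ has no higher cohomology. So it suffices to identify $\wedge^bM_{\pi,L}$ with the alternating summand $\shf{V}^-$ of $\shf{V}$.

A local section $s$ of $M_{\pi,L}$ is a section of $pr_2^*L$ on $X\times_SX$ that vanishes on the diagonal. Regard $L$ as the sheaf of sections of $P$ with simple poles along $R$. Away from the preimage of the branch curve, the rule
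\begin{equation*}
  s_1\wedge\cdots\wedge s_b\mapsto\det\bigl(s_i(x_0,x_l)\bigr)_{1\le i,l\le b}
\end{equation*}
is an isomorphism $\wedge^bM_{\pi,L}\iso\shf{V}^-$. Both sheaves are reflexive, so it is enough to check that it extends to an isomorphism at a general point $x_0$ of each component of that preimage. Over a small analytic neighbourhood of $\pi(x_0)$, the surface $X$ consists of $d-2$ simple sheets and one double sheet $(t,z)\mapsto(t,z^2)$. We trivialize $P$ on each sheet.

Suppose $x_0$ lies on the double sheet. The corresponding part of $X\times_SX$ is $\{z'=\pm z\}$, and the sections of $pr_2^*L$ vanishing on the diagonal are generated by $(z'-z)/z'$. This is a unit on $\{z'=-z\}$. Thus $M_{\pi,L}$ is the sheaf of regular functions on $d-1$ disjoint simple sheets, $q_0$ is \'etale over $x_0$, and the claim is clear.

Suppose $x_0$ lies on a simple sheet. Then $M_{\pi,L}$ has a basis consisting of the idempotents of the other $d-3$ simple sheets and the functions $1$ and $z^{-1}$ on the double sheet. Sort the local components of $Y$ by how many of $x_1,\dots,x_b$ lie on the double sheet.
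\begin{itemize}
  \item If none does, the component is unramified over $X$, and a wedge of idempotents gives a generator.
  \item If one does, the component is simply ramified. Its contribution to $\shf{V}$ has basis $1, z^{-1}$, and both occur as determinants.
  \item If two do, they have coordinates $z$ and $-z$, and the component is again simply ramified. Their transposition acts by $z\mapsto -z$, so the alternating part is generated by $z^{-1}$. The determinant of $1\wedge z^{-1}$ is $-2z^{-1}$.
\end{itemize}
Hence the determinant maps a basis of $\wedge^bM_{\pi,L}$ to a basis of $\shf{V}^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
Put $A=\pi^*H$ and $L=K_X+kA+N$. Then $L$ is base point free, and $L-R=\pi^*(K_S+kH)+N$ is nef.

Let $\shf{E}$ be any $0$-regular vector bundle on $S$, and let $M_{\shf{E}}$ be the kernel of $H^0(\shf{E})\otimes\sshf{S}\rightarrow\shf{E}$. Since $H^1(\sshf{S})=H^2(\sshf{S}(-H))=0$, the bundle $M_{\shf{E}}$ is $1$-regular. Iterating, we get a resolution of $M_{\shf{E}}$ whose $i$-th term, for $i\ge 0$, is a sum of copies of $\sshf{S}(-(1+i)H)$. Therefore $M_{\shf{E}}^{\otimes s}$ has a resolution whose $i$-th term is a sum of copies of $\sshf{S}(-(s+i)H)$.

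Take $\shf{E}=\pi_*L$. The exact sequence
\begin{equation*}
  \ses{\pi^*M_{\shf{E}}}{M_L}{M_{\pi,L}}
\end{equation*}
filters $\wedge^jM_L$ with quotients $\pi^*(\wedge^sM_{\shf{E}})\otimes\wedge^bM_{\pi,L}$, where $s+b=j$. By the resolution above and Lemma \ref{criterion}, it suffices to show that
\begin{equation*}
  H^{1+i}(X,\wedge^bM_{\pi,L}\otimes\sshf{X}(qL-(s+i)A))=0
\end{equation*}
for $i=0,1$, $s\le p+1$ and $q\ge 1$. This follows from Proposition \ref{exterior}, because
\begin{equation*}
  qL-(s+i)A-K_X=(q-1)L+N+(k-s-i)A
\end{equation*}
is ample when $k\ge p+3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take the rational surface constructed in Section 4 for $c=1$, and let $\lambda=(5)$. Then $H^1(M_L^{\otimes 5}\otimes L)\neq0$. The covering is simply branched by Proposition \ref{covering}, so Theorem \ref{simple} applies with $H=\sshf{}(1,1)$.
\end{proof}

\subsection{Ramification of arbitrary index}

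\begin{proof}[Proof of Theorem \ref{one point}]
Let $L_i=K_X+3A+N_i$ for $i=1,2$, with $N_i$ nef, and let $\shf{I}$ be the ideal of the diagonal $\Delta$ in $W=X\times X$. We prove that
\begin{equation}\label{goal}
  H^1(W,\shf{I}\otimes(L_1\boxtimes L_2))=0.
\end{equation}
Then $H^0(L_1)\otimes H^0(L_2)\rightarrow H^0(L_1+L_2)$ is surjective. The theorem follows on taking $L_2=qL_1$, which is allowed since $L_1$ is nef.

\vspace{0.2cm}
Step 1: Reduction to a sheaf with support of dimension at most one.
\vspace{0.2cm}

Let $\mathfrak{a}\subset\sshf{W}$ be the ideal of $X\times_{\prj{r}}X$, so that $\mathfrak{a}\otimes(A\boxtimes A)$ is globally generated. Take a log resolution $\mu\colon Z\rightarrow W$ of $\mathfrak{a}$ that dominates the blow-up of $\Delta$, and write $\mathfrak{a}\sshf{Z}=\sshf{Z}(-F)$. The divisor $E_\Delta$ coming from that blow-up has coefficient one in both $F$ and $K_{Z/W}$. Put $\shf{J}=\shf{J}(\mathfrak{a}^{2-\epsilon})$ and $F'=F_{\mathrm{red}}-E_\Delta$. Then
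\begin{equation*}
  \shf{J}':=\shf{J}\cap\shf{I}=\mu_*\sshf{Z}(K_{Z/W}-2F+F').
\end{equation*}
Let $G$ be a general member of the free system $|4(\mu^*(A\boxtimes A)-F)|$. We have
\begin{multline*}
  \mu^*(L_1\boxtimes L_2)+K_{Z/W}-2F+F'\\
  \sim_{\mathbb{Q}}K_Z+F'+\tfrac12G+\mu^*\bigl((A+N_1)\boxtimes(A+N_2)\bigr),
\end{multline*}
so $H^1(\shf{J}'\otimes(L_1\boxtimes L_2))=0$ by Theorem \ref{Fujino}. It remains to treat $\shf{I}/\shf{J}'$.

If $\phi(x)=\phi(x')$ and one of $x,x'$ is not in $\Ram(\phi)$, then near $(x,x')$ the ideal $\mathfrak{a}$ contains two functions with independent differentials, and $\shf{J}$ is trivial there. By the hypothesis, $\shf{I}/\shf{J}'$ is thus supported on the union of a finite set and the copy of $\Ram(\phi)$ in $\Delta$. In particular $(\shf{I}^j+\shf{J}')/\shf{J}'$ has finite support for $j\gg0$. So it suffices to show that $H^1(X,\shf{G}_j\otimes L_1\otimes L_2)=0$ for each $j\ge 1$, where
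\begin{equation*}
  \shf{G}_j=(\shf{I}^j+\shf{J}')/(\shf{I}^{j+1}+\shf{J}')
\end{equation*}
is a quotient of $\Sym^j\Omega_X$.

\vspace{0.2cm}
Step 2: The generic structure of $\shf{G}_j$.
\vspace{0.2cm}

Compose $\phi$ with a general projection to get a finite map $\pi\colon X\rightarrow\prj{2}$. Its ramification divisor $R=\sum_i(m_i-1)R_i\sim K_X+3A$ is nef, and its support contains $\Ram(\phi)$. Near a general point of $R_i$ there are analytic coordinates in which $\pi(t,z)=(t,z^{m_i})$. Then $\mathfrak{a}$ contains $t-t'$ and $z^{m_i}-z'^{m_i}$. Consequently $\shf{J}$ contains
\begin{gather*}
  \shf{J}\bigl((2-\epsilon)\operatorname{div}(t-t')\bigr)=(t-t'),\\
  \shf{J}\bigl((1-\tfrac{\epsilon}{2})\operatorname{div}\bigl((t-t')(z^{m_i}-z'^{m_i})\bigr)\bigr)=(z,z')^{m_i-2}.
\end{gather*}
Therefore, at the generic point of $R_i$, the multiples of $dt$ map to zero in $\shf{G}_j$. Moreover $\shf{G}_j$ is zero there if $j\ge m_i-2$, and it is annihilated by $z^{m_i-2-j}$ otherwise.

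\vspace{0.2cm}
Step 3: Filtration by the multiplier ideals of $R$.
\vspace{0.2cm}

The subsheaves $\shf{J}(\rho R)\shf{G}_j$, for $0\le\rho\le 1$, form a finite filtration of $\shf{G}_j$, and by Step 2 the last one has finite support. Fix a jumping number $\rho\in(0,1]$. Let $\shf{Q}$ be the quotient of $\shf{J}((\rho-\epsilon)R)\shf{G}_j/\shf{J}(\rho R)\shf{G}_j$ by its largest subsheaf with finite support. It is enough to prove $H^1(\shf{Q}\otimes L_1\otimes L_2)=0$.

Let $R_i$ be a component of the support of $\shf{Q}$. By Step 2, $\rho(m_i-1)$ is an integer not exceeding $m_i-2-j$, so
\begin{equation}\label{room}
  (1-\rho)(m_i-1)\ge j+1.
\end{equation}
Let $\nu_i\colon\tilde R_i\rightarrow X$ be the normalization, of genus $g_i$, and let $\shf{L}_i$ be given by Lemma \ref{jump}. Let $\kappa_i$ be the line bundle $\nu_i^*\Omega_{X/\prj{2}}$ modulo torsion. It is generically generated by $dz$. The differential of a local equation of $R_i$ gives a nonzero map $\nu_i^*\sshf{X}(-R_i)\rightarrow\kappa_i$, and so $\deg\kappa_i\ge-R_i^2$.

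The sheaf $\shf{Q}$ is a quotient of $\Sym^j\Omega_X\otimes\shf{J}((\rho-\epsilon)R)/\shf{J}(\rho R)$. Hence Lemma \ref{jump} provides a map
\begin{equation*}
  \nu_{i*}(\shf{L}_i\otimes\nu_i^*\Sym^j\Omega_X)\rightarrow\omega_X\otimes\shf{Q}
\end{equation*}
that is surjective at the generic point of $R_i$. By Step 2 it factors generically through $\nu_{i*}(\shf{L}_i\otimes\kappa_i^{\otimes j})$. It then does so everywhere, since $\shf{Q}$ has no nonzero subsheaf with finite support. Summing over $i$, we get a map
\begin{equation*}
  \bigoplus_i\nu_{i*}\bigl(\shf{L}_i\otimes\kappa_i^{\otimes j}\otimes\nu_i^*(L_1+L_2-K_X)\bigr)\rightarrow\shf{Q}\otimes L_1\otimes L_2
\end{equation*}
whose cokernel has finite support.

As $L_1+L_2-K_X\sim R+3A+N_1+N_2$, the $i$-th line bundle has degree at least
\begin{equation*}
  2g_i-2+\bigl((1-\rho)R\cdot R_i-jR_i^2\bigr)+3A\cdot R_i.
\end{equation*}
The middle term is nonnegative. If $R_i^2\le 0$ this holds because $R$ is nef. If $R_i^2>0$ it follows from (\ref{room}) and $R\cdot R_i\ge(m_i-1)R_i^2$. So each of these line bundles is nonspecial, and $H^1(\shf{Q}\otimes L_1\otimes L_2)=0$. This proves (\ref{goal}).
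\end{proof}

\begin{thebibliography}{99}

\bibitem{BL25} P.~Bangere and J.~Lacini, \emph{Syzygies of adjoint linear series on projective varieties}, Duke Math. J. \textbf{174} (2025), 473--499. References are to arXiv:2302.02517.

\bibitem{Butler94} D.~C.~Butler, \emph{Normal generation of vector bundles over a curve}, J. Differential Geom. \textbf{39} (1994), 1--34.

\bibitem{CE96} G.~Casnati and T.~Ekedahl, \emph{Covers of algebraic varieties I}, J. Algebraic Geom. \textbf{5} (1996), 439--460.

\bibitem{CVZ23} W.~Castryck, F.~Vermeulen and Y.~Zhao, \emph{Scrollar invariants, syzygies and representations of the symmetric group}, J. Reine Angew. Math. \textbf{796} (2023), 117--159.

\bibitem{CP26} F.~Caucci and J.~Park, \emph{Counterexamples to Mukai's conjecture on syzygies of algebraic varieties}, arXiv:2612.39869.

\bibitem{EL93} L.~Ein and R.~Lazarsfeld, \emph{Syzygies and Koszul cohomology of smooth projective varieties of arbitrary dimension}, Invent. Math. \textbf{111} (1993), 51--67.

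\bibitem{Fujino11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem{GP01} F.~J.~Gallego and B.~P.~Purnaprajna, \emph{Some results on rational surfaces and Fano varieties}, J. Reine Angew. Math. \textbf{538} (2001), 25--55.

\bibitem{Green84} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. \textbf{19} (1984), 125--171.

\bibitem{Green84II} M.~Green, \emph{Koszul cohomology and the geometry of projective varieties II}, J. Differential Geom. \textbf{20} (1984), 279--289.

\bibitem{Inamdar97} S.~P.~Inamdar, \emph{On syzygies of projective varieties}, Pacific J. Math. \textbf{177} (1997), 71--76.

\bibitem{Lazarsfeld04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, Berlin, 2004.

\bibitem{Mumford67} D.~Mumford, \emph{Pathologies III}, Amer. J. Math. \textbf{89} (1967), 94--104.

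\bibitem{Pareschi00} G.~Pareschi, \emph{Syzygies of abelian varieties}, J. Amer. Math. Soc. \textbf{13} (2000), 651--664.

\bibitem{Song16} L.~Song, \emph{On the projective normality of cyclic coverings over a rational surface}, arXiv:1612.06520.

\end{thebibliography}

\end{document}
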